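\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Very Ample Line Bundles on Homogeneous Spaces via the Big Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $G$ be a simply connected semisimple group over an algebraically
closed field $k$ of characteristic $p>0$. The projective homogeneous
$G$-spaces are the quotients $G/P$, where $P$ is a subgroup scheme,
possibly non-reduced, containing a Borel subgroup. Lauritzen
\cite{Lau} proved that every ample line bundle on such a space is very
ample, under the standing assumption
\begin{equation}\tag{$*$}
\begin{array}{l}
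p>2 \text{ if $G$ has a factor of type $B_n$, $C_n$ or $F_4$},\\
p>3 \text{ if $G$ has a factor of type $G_2$}.
\end{array}
\end{equation}
His theorem turns the counterexamples to Kodaira vanishing on these
spaces into counterexamples with very ample bundles; see also
\cite{Totaro}.

The proof in \cite{Lau} embeds $G/P$ diagonally in a product of
Frobenius twists of flag varieties. That step is short, but it rests on
three other results: the classification of parabolic subgroup schemes
\cite{Wenzel}\cite{HaLa}, the computation of their character groups,
and the theorem itself for reduced $P$. Maccan \cite{Mac1}\cite{Mac2}
has since completed the classification without $(*)$ by a long case
analysis. Brion, Maccan and Srimathy \cite{BMS} build on the
classification to obtain such product embeddings over arbitrary fields.

The purpose of this paper is to give a direct proof which needs none of
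the three results, and no Frobenius twists, distributions or highest
weight modules. For each simple root $\alpha$, a suitable power of the
coordinate $t_\alpha$ on the big cell extends to a section of the given
ample bundle. Hence the stabilizer of a point and the stabilizer of its
image in projective space meet the simple root subgroups in the same
way. The commutator formula then forces the two stabilizers to be
equal. This takes three short lemmas, and the proof of Lauritzen's
theorem is complete at the end of \S\ref{ample}.

In \S\ref{exceptional}, which is not needed for that theorem, we show
that the same method removes the assumption $(*)$. The statement in
this generality can also be deduced from Maccan's classification, so it
is only the proof that we offer as new.

The ingredients have precedents. Lemmas \ref{factors} and \ref{min} go
back to Wenzel \cite{Wenzel}; we prove them in full, the first by the
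familiar device of taking limits under a one parameter subgroup. The
$\SL_2$-computation in Lemma \ref{extend} is the usual one for showing
that dominant line bundles on $G/B$ have sections
(\cite{Jantzen}, II.2.6). Stabilizers are compared on simple root
subgroups in (\cite{Lau}, Proposition 1) and in (\cite{Mac2}, \S1), in
both cases together with a classification.

\tableofcontents

\section{Preliminaries}

Subgroups and intersections are meant in the sense of schemes, and $A$
always denotes a commutative $k$-algebra.

\subsection{Root subgroups}

Fix a maximal torus $T$ in a Borel subgroup $B$. Let $R$ be the root
system, $R^+$ the roots of $B$ and $S$ the simple roots. For
$\gamma\in R$ let $x_\gamma:\G_a\to U_\gamma$ be the root homomorphism
given by a Chevalley basis, and put $y_\gamma=x_{-\gamma}$. Let
$\varphi_\gamma:\SL_2\to G$ be the homomorphism which restricts to
$x_\gamma$ and $y_\gamma$ on the upper and lower unipotent matrices.

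The unipotent radical $U$ of the opposite Borel subgroup is, as a
variety, the product of the $U_{-\gamma}$, $\gamma\in R^+$, in any
order. The big cell $UB\cong U\times B$ is open in $G$. For
$\alpha\in S$ the coordinate of the factor $U_{-\alpha}$ does not depend
on the order, and is a homomorphism $t_\alpha:U\to\G_a$.

Suppose that $\beta$, $\delta$ and $\beta+\delta$ are roots. Let
$N(\beta,\delta)$ be the least $r>0$ with $\delta-r\beta\notin R$.
Chevalley's commutator formula (\cite{Steinberg}, Lemma 15) reads
\[
\bigl(y_\beta(s),y_\delta(t)\bigr)=
\prod_{i,j>0}y_{i\beta+j\delta}(c_{ij}s^it^j),
\qquad c_{11}=\pm N(\beta,\delta).
\]
Here the roots $i\beta+j\delta$ may be taken in any prescribed order,
on which the other integers $c_{ij}$ may depend. We have $N=1$ in the
simply laced types, $N\le2$ in types $B_n,C_n,F_4$ and $N\le 3$ in type
$G_2$. Thus $(*)$ implies that $p$ divides no $N(\beta,\delta)$.

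\subsection{Homogeneous spaces}

Let $P\supseteq B$ be a subgroup. It is connected, because $P_{\red}$
is a parabolic subgroup in the usual sense. For $\gamma\in R$ the
subgroup $P\cap U_{-\gamma}$ of $\G_a$ is $T$-stable. So either it is
defined by $t^{q}=0$ for a power $q\ge1$ of $p$, or it is all of
$\G_a$. We write $q_\gamma=q_\gamma(P)$ for $q$ in the first case, and
put $q_\gamma=\infty$ in the second. Note that $q_\gamma=\infty$ for
negative $\gamma$.

The base point of $X=G/P$ is denoted $x$. We use the standard fact that
the orbit map of a point with stabilizer $H$ induces an immersion of
the quotient by $H$ (\cite{Milne}, Chapter 7).

\subsection{Line bundles and their degrees}

A character $\chi$ of $P$ gives a $G$-linearized line bundle
$L_P(\chi)$ on $X$. Its local sections are the functions $F$ on open
subsets of $G$ with $F(gh)=F(g)\chi(h)$ for $h\in P$. Every line bundle
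on $X$ is of this form, since $G$ has trivial Picard group and hence
all line bundles on normal $G$-varieties can be linearized \cite{Brion}.

For $\gamma\in R^+$ the homomorphism $\varphi_\gamma$ induces a map
$\PP^1\to X$ extending $t\mapsto y_\gamma(t)x$. The pull back of
$L_P(\chi)$ to $\PP^1$ has degree $\pair{\chi}{\gamma^\vee}$. The map is
constant if $q_\gamma=\infty$, and otherwise has degree $q_\gamma$ onto
its image. Therefore
\begin{equation}\label{degree}
\pair{\chi}{\gamma^\vee}=0\ \text{ if } q_\gamma=\infty,
\qquad
q_\gamma\mid\pair{\chi}{\gamma^\vee}\ \text{ if } q_\gamma<\infty .
\end{equation}
In the second case $\pair{\chi}{\gamma^\vee}>0$ if $L_P(\chi)$ is ample.

\section{Parabolic subgroup schemes}

\subsection{Separating root factors}

\begin{lem}\label{factors}
Any set of roots in an open half space can be ordered as
$\gamma_1,\dots,\gamma_m$ so that the following holds for all subgroups
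$P\supseteq B$: if $y_{\gamma_1}(a_1)\cdots y_{\gamma_m}(a_m)$ lies in
$P(A)$, then so does each factor.
\end{lem}

\begin{proof}
Choose $\gamma_1$ on an edge of the cone spanned by the set, and order
the remaining roots by induction. There is a one parameter subgroup
$\mu$ of $T$ with $\pair{\gamma_1}{\mu}=0$ and
$e_i=-\pair{\gamma_i}{\mu}>0$ for $i>1$. Conjugating the product by
$\mu(z)$ gives
\[
y_{\gamma_1}(a_1)\,y_{\gamma_2}(z^{e_2}a_2)\cdots
y_{\gamma_m}(z^{e_m}a_m).
\]
This point of $G(A[z])$ lies in $P(A[z,z^{-1}])$, hence in $P(A[z])$.
Putting $z=0$ shows that $y_{\gamma_1}(a_1)\in P(A)$. Cancel this factor
and use induction.
\end{proof}

Applied to $R^+$, the lemma says that $P\cap U$ is the product of the
groups $P\cap U_{-\gamma}$. Two consequences will be used.
\begin{enumerate}
\item[(a)] If $\alpha\in S$ and $q_\alpha<\infty$, then the homomorphism
$t_\alpha^{q_\alpha}$ vanishes on $P\cap U$.
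\item[(b)] If $P\subseteq H$ and $q_\gamma(P)=q_\gamma(H)$ for all
$\gamma\in R^+$, then $P=H$. Indeed, $P$ contains the open subscheme
$H\cap UB=(H\cap U)B$ of the connected group $H$.
\end{enumerate}

\subsection{Sums of roots}

We call $\gamma\in R^+$ \emph{decomposable} if $\gamma=\beta+\delta$
with $\beta,\delta\in R^+$ and $p$ divides none of $N(\beta,\delta)$,
$N(\gamma,-\beta)$, $N(\gamma,-\delta)$. Under $(*)$ every positive root
is simple or decomposable.

\begin{lem}\label{min}
For such a decomposition, $q_\gamma=\min(q_\beta,q_\delta)$.
\end{lem}

\begin{proof}
First let $\beta,\delta$ be roots of either sign, whose sum is a root,
with $p\nmid N(\beta,\delta)$. Take
$A=k[s,t]/(s^{q_\beta},t^{q_\delta})$, omitting a relation if its
exponent is infinite. The commutator of $y_\beta(s)$ and $y_\delta(t)$
lies in $P(A)$. Expand it in the order given by Lemma \ref{factors}. We
find that $y_{\beta+\delta}(c_{11}st)\in P(A)$, where $c_{11}\neq0$ in
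$k$. Since $(st)^n\ne0$ in $A$ for $n<\min(q_\beta,q_\delta)$, we get
\[
q_{\beta+\delta}\ge\min(q_\beta,q_\delta).
\]
Now apply this to the three sums $\gamma=\beta+\delta$,
$\beta=\gamma+(-\delta)$ and $\delta=\gamma+(-\beta)$, and recall that
$q_{-\beta}=q_{-\delta}=\infty$.
\end{proof}

\section{Line bundles}

\subsection{Sections from the big cell}

For $f\in k[U]$ and $\alpha\in S$, let $d_\alpha(f)$ be the degree in
$t$ of $f(u\,y_\alpha(t))\in k[U][t]$. Given a character $\chi$ of $P$,
we call $f$ \emph{admissible} if it is right invariant under $P\cap U$
and
\[
d_\alpha(f)\le\pair{\chi}{\alpha^\vee}\qquad\text{for all }\alpha\in S.
\]

\begin{lem}\label{extend}
If $f$ is admissible, then $F_f(ub)=f(u)\chi(b)$ extends from $UB$ to a
global section of $L_P(\chi)$.
\end{lem}

\begin{proof}
The character $\chi$ is trivial on the unipotent group $P\cap U$. So $f$
defines a section of $L_P(\chi)$ over the open orbit
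$Ux\cong U/(P\cap U)$, and this section is given by $F_f$ on $UB$. As
$G\to X$ is faithfully flat, it is enough to show that the rational
function $F_f$ is regular on $G$.

Put
$n_\alpha=\varphi_\alpha\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
By the Bruhat decomposition, the prime divisors of $G$ outside $UB$ are
the closures of the cells $Un_\alpha B$, $\alpha\in S$. The open set
$n_\alpha UB$ is parametrized by $u\,x_\alpha(z)\,n_\alpha b$ with
$(u,z,b)\in\ker t_\alpha\times\A^1\times B$, and in it $Un_\alpha B$ has
the equation $z=0$. From
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}=
\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}
\begin{pmatrix}z&-1\\0&z^{-1}\end{pmatrix}
\]
we obtain
\begin{equation}\label{pole}
F_f\bigl(u\,x_\alpha(z)\,n_\alpha b\bigr)=
z^{\pair{\chi}{\alpha^\vee}}\,f\bigl(u\,y_\alpha(z^{-1})\bigr)\,\chi(b).
\end{equation}
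This is a polynomial in $z$. Thus $F_f$ has no poles on the smooth
variety $G$.
\end{proof}

\subsection{Ample line bundles}\label{ample}

\begin{thm}\label{main}
Assume $(*)$. Let $P\supseteq B$ be a subgroup scheme and $\chi$ a
character of $P$. The following are equivalent:
\begin{enumerate}
\item[(i)] $L=L_P(\chi)$ is very ample on $X=G/P$;
\item[(ii)] $L$ is ample;
\item[(iii)] $\pair{\chi}{\alpha^\vee}>0$ for every $\alpha\in S$ with
$U_{-\alpha}\not\subseteq P$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and we saw after \eqref{degree} that (ii)
implies (iii). Assume (iii). By \eqref{degree}, for $\alpha\in S$,
\begin{equation}\label{bound}
\pair{\chi}{\alpha^\vee}=0\ \text{ if }q_\alpha=\infty,\qquad
\pair{\chi}{\alpha^\vee}\ge q_\alpha\ \text{ if }q_\alpha<\infty .
\end{equation}
In particular $f=1$ is admissible. The section $F_1$ does not vanish at
$x$, so its translates generate $L$, and we get an equivariant morphism
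\[
\phi:X\longrightarrow\PP\bigl(\HH^0(X,L)^*\bigr).
\]
Let $H\supseteq P$ be the stabilizer of $\phi(x)$. Then $\phi$ is the
composite of $G/P\to G/H$ and a closed immersion, so we must show that
$H=P$.

An admissible $f$ is the ratio $F_f/F_1$ of two homogeneous coordinates
of $\phi$, evaluated at $ux$. It therefore equals the constant $f(1)$ on
$H\cap U$. This gives a criterion, for $\gamma\in R^+$ with
$q_\gamma(P)<\infty$:
\begin{equation}\label{criterion}
f \text{ admissible and } f(y_\gamma(t))=t^{q_\gamma(P)}
\quad\Longrightarrow\quad q_\gamma(H)=q_\gamma(P).
\end{equation}

Let $\alpha\in S$. If $q_\alpha=q_\alpha(P)$ is infinite, so is
$q_\alpha(H)$. Otherwise take $f=t_\alpha^{q_\alpha}$. It is right
invariant under $P\cap U$ by (a), and it has $d_\alpha(f)=q_\alpha$ and
$d_\beta(f)=0$ for the other simple roots $\beta$. By \eqref{bound} it
is admissible. Hence $q_\alpha(H)=q_\alpha(P)$ for all $\alpha\in S$.

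By $(*)$, Lemma \ref{min} and induction on the height,
$q_\gamma(H)=q_\gamma(P)$ for all $\gamma\in R^+$. Now (b) gives $H=P$.
\end{proof}

Condition (iii) is the same for $P$ and for $P_{\red}$. So $L_P(\chi)$
is very ample on $G/P$ if and only if its pull back is very ample on
$G/P_{\red}$. This is the form in which the result is stated in
(\cite{Lau}, Theorem 1).

\section{Exceptional characteristics}\label{exceptional}

The assumption $(*)$ entered only in the last paragraph of the proof
above. Without it, the simple roots no longer suffice. For instance, if
$p=2$ and $n\geq2$, the projection of the quadric
$z^2=x_1y_1+\dots+x_ny_n$ which forgets $z$ is equivariant and embeds
every line, but is inseparable. We now supply the missing sections.

Let $\omega_\alpha$, $\alpha\in S$, be the fundamental weights. For a
positive root $\gamma=\sum c_\alpha\alpha$ put
\[
c_\alpha^\vee=\pair{\omega_\alpha}{\gamma^\vee}
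=c_\alpha|\alpha|^2/|\gamma|^2 .
\]
Simple roots are numbered as in Bourbaki; in type $G_2$ the root
$\alpha_1$ is short.

\subsection{Indecomposable roots}

\begin{lem}\label{list}
Let $\gamma\in R^+$ be neither simple nor decomposable. Then either
$c_\alpha c_\alpha^\vee\le p$ for all $\alpha\in S$, or $p=2$ and
$\gamma$ is the root $2\alpha_1+\alpha_2$ in a component of type $G_2$.
\end{lem}

\begin{proof}
The component containing $\gamma$ violates $(*)$. Suppose first that it
is of type $G_2$ and $p=2$. Then $N(\beta,\delta)$ is even only if
$\beta,\delta,\beta+\delta$ are all short. So $\alpha_1+\alpha_2$,
$3\alpha_1+\alpha_2$ and $3\alpha_1+2\alpha_2$ are decomposable, which
leaves $2\alpha_1+\alpha_2$.

In the other cases the ratio of the squared root lengths is $p$. If
$\beta,\delta,\beta+\delta$ have equal length, then $N(\beta,\delta)=1$,
except for short roots in $G_2$, where $N(\beta,\delta)=2$ and $p=3$.
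So $\gamma$ is not a sum of two positive roots of its own length. That
is, it is a simple root of the system of long roots or of the system of
short roots. Apart from the elements of $S$, these are as follows, with
$1\le i<n$:
\[
\begin{array}{lll}
 &\text{short}&\text{long}\\[2pt]
B_n&\alpha_i+\dots+\alpha_n&\alpha_{n-1}+2\alpha_n\\
C_n&\alpha_{n-1}+\alpha_n&2\alpha_i+\dots+2\alpha_{n-1}+\alpha_n\\
F_4&\alpha_2+\alpha_3,\ \ \alpha_1+\alpha_2+\alpha_3\quad&
\alpha_2+2\alpha_3,\ \ \alpha_2+2\alpha_3+2\alpha_4\\
G_2&\alpha_1+\alpha_2&3\alpha_1+\alpha_2
\end{array}
\]
The short ones have $c_\alpha\le1$ and $c_\alpha^\vee\le p$. The long
ones have $c_\alpha\le p$ and $c_\alpha^\vee\le1$.
\end{proof}

\begin{lem}\label{upper}
Let $H\supseteq B$ be a subgroup, $\gamma\in R^+$ and $\alpha\in S$. If
$c_\alpha>0$, then $q_\gamma(H)\le c_\alpha^\vee\,q_\alpha(H)$.
\end{lem}

\begin{proof}
We may assume that $m=q_\alpha(H)$ is finite. By (a), $t_\alpha^m$ is a
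rational function on $G/H$; let $D$ be its divisor of poles. As
$G/B\to G/H$ is flat, the pull back of $D$ is the divisor of poles of
$t_\alpha^m$ on $G/B$. By \eqref{pole} with the trivial character, this
is $mE$, where $E$ is the closure of $Un_\alpha B/B$. By \eqref{pole}
with $f=1$ and $\chi=\omega_\alpha$, the divisor $E$ belongs to
$L_B(\omega_\alpha)$. So $\mathcal O(D)$ has degree $mc_\alpha^\vee>0$
on the projective line attached to $\gamma$. By \eqref{degree},
$q_\gamma(H)$ is finite and divides this number.
\end{proof}

\subsection{Ample line bundles in all characteristics}

\begin{thm}
Theorem \ref{main} holds without the assumption $(*)$.
\end{thm}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. Statements
\eqref{bound} and \eqref{criterion} remain valid, and so does the
equality $q_\alpha(H)=q_\alpha$ for $\alpha\in S$. Suppose that
$H\ne P$. By (b) there is a positive root $\gamma$ with
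$q_\gamma(H)>q_\gamma(P)$. Take one of least height and put
$q=q_\gamma(P)$. Then $\gamma$ is not simple, and by Lemma \ref{min} it
is not decomposable. Lemma \ref{upper} gives
\begin{equation}\label{gap}
pq\le q_\gamma(H)\le c_\alpha^\vee\,q_\alpha
\qquad\text{whenever }c_\alpha>0.
\end{equation}
We shall contradict \eqref{criterion} by finding an admissible $f$ with
$f(y_\gamma(t))=t^q$.

\smallskip
\emph{First case: $qc_\alpha\le q_\alpha$ for all $\alpha\in S$.}
By Chevalley's theorem (\cite{Milne}, Theorem 4.27), $P$ is the
stabilizer of a line $kv$ in some $G$-module. Let $\lambda$ be the
weight of $v$. Write $y_\gamma(t)v=\sum t^jv_j$, where $v_j$ has weight
$\lambda-j\gamma$. The least $j>0$ with $v_j\ne0$ is $q$. Choose a
linear form $\ell$ with $\ell(v_q)=1$ which kills all weight spaces
except that of $\lambda-q\gamma$, and put $f(u)=\ell(uv)$.

Then $f(y_\gamma(t))=t^q$, and $f$ is right invariant under the
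unipotent group $P\cap U$, which fixes $v$. In particular
$d_\alpha(f)=0$ if $q_\alpha=\infty$. The coefficient of $t^j$ in
$y_\alpha(t)v$ has weight $\lambda-j\alpha$, and $U$ can only lower
weights, so $d_\alpha(f)\le qc_\alpha\le q_\alpha$. By \eqref{bound},
$f$ is admissible.

\smallskip
\emph{Second case: $qc_\alpha>q_\alpha$ for some $\alpha\in S$.}
By \eqref{gap}, $c_\alpha c_\alpha^\vee>p$. So by Lemma \ref{list} we
have $p=2$ and $\gamma=2\alpha_1+\alpha_2$ in type $G_2$, with
$\gamma^\vee=2\alpha_1^\vee+3\alpha_2^\vee$. Now \eqref{gap} reads
$2q\le2q_{\alpha_1}$ and $2q\le3q_{\alpha_2}$. Since finite values of
$q_\delta$ are powers of $2$, both $q_{\alpha_1}$ and $q_{\alpha_2}$ are
at least $q$. The only possibility left is $\alpha=\alpha_1$ and
$q_{\alpha_1}=q$.

Write $u\in U$ as
\[
u=y_{\alpha_1}(r_1)\,y_{\alpha_1+\alpha_2}(r_2)\,y_\gamma(r_3)\,
y_{\alpha_2}(r_4)\,u',
\]
with $u'$ in the normal subgroup $U'$ generated by the other root
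subgroups of $U$. The commutator relations of $G_2$
(\cite{Humphreys}, 33.5) show that in characteristic $2$ right
multiplication by $y_{\alpha_1}(t)$ acts by
\[
(r_1,r_2,r_3,r_4)\longmapsto(r_1+t,\ r_2+r_4t,\ r_3+r_4t^2,\ r_4).
\]
Hence $h=r_3+r_1r_2$ is sent to $h+(r_2+r_1r_4)t$. Moreover $h$ is right
invariant under $U'$ and $U_{-\alpha_2}$.

Put $f=h^q$. Then $f(y_\gamma(t))=t^q$ and $d_{\alpha_1}(f)=q_{\alpha_1}$,
while $d_\beta(f)=0$ for the other simple roots $\beta$. Each of the
roots $\delta=\alpha_1,\ \alpha_1+\alpha_2,\ \gamma$ has $q_\delta\le q$;
for the second this is Lemma \ref{min}. Since
$f(uy_\delta(t))-f(u)$ is divisible by $t^q$, the function $f$ is right
invariant under $P\cap U_{-\delta}$ for these $\delta$. By Lemma
\ref{factors} it is right invariant under $P\cap U$, and by
\eqref{bound} it is admissible.
\end{proof}

\end{document}
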